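\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[vmargin=3.2cm,a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\alph*)}

\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\dist}{dist}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\newcommand{\Gn}{\mathcal G_n}
\newcommand{\Vn}{\mathcal V_n}
\newcommand{\GG}{\mathbb G}
\newcommand{\cC}{\mathcal C}
\newcommand{\Cmax}{\mathcal C_{\mathrm{max}}}
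\newcommand{\Csec}{\mathcal C_{\mathrm{sec}}}
\newcommand{\one}{\boldsymbol 1}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\D}{\mathrm d}

\begin{document}

\title[Level-set percolation of the GFF on general expanders]
{The phase transition for level-set percolation of the Gaussian free field on general expander graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the level sets of the zero-average Gaussian free field on an arbitrary locally convergent sequence of bounded-degree expanders, with no restriction on short cycles. At every level, including the critical one, the density of the largest component converges to the percolation function of the local limit, and every other component has at most $N^{1-c}$ vertices, $N$ being the size of the graph. The critical level is always strictly positive, so two giant sign components coexist. If the graphs are vertex-transitive, the transition is sharp: the largest component above the critical level and the second largest component below it have size of order $\log N$. Earlier results on this model on expanders required the graphs to be locally tree-like.
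\end{abstract}

\keywords{Gaussian free field; level-set percolation; expander graphs; giant component; sharp phase transition}

\maketitle

\section{Introduction}
\label{sec:intro}

The level sets of the Gaussian free field are a basic example of percolation with strong correlations. Their study goes back at least to \cite{BLM87}, and their phase transition is now well understood in two geometries. On $\mathbb Z^d$, $d\ge3$, the critical level is finite \cite{RS13} and positive \cite{DPR18}, and the transition is sharp \cite{DGRS23}, see also \cite{Mui24}. On regular trees, the corresponding results follow from a description of the clusters as multi-type branching processes \cite{Szn16,AC20a,CL23}.

The theory on finite expanders has been built on the second of these. Ab\"acherli and \v Cern\'y \cite{AC20b} considered regular expanders with at most one cycle in every ball of a suitable logarithmic radius. They proved that all components are of at most logarithmic size above the critical level of the tree. \v Cern\'y \cite{Cer21} showed that below this level there is a unique giant component, whose density is the percolation probability on the tree. For random regular graphs, Conchon-Kerjan \cite{Con21} obtained the same conclusion, together with the order $\log N$ of the second largest component.

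It is natural to ask whether the tree is needed at all. For Bernoulli percolation, expansion alone implies that the giant component is unique \cite{ABS04}, and that its threshold and size are determined by the local limit \cite{BNP11,ABS23}. Goswami and Pal \cite{GP26a,GP26b} recently treated general expanders for the related level-set model on the metric graph, which has an exactly solvable structure and is critical at level zero. For the discrete field, no such structure is known. Without a tree there is also no branching process, and no formula for the critical level.

We show that the phase transition can nevertheless be described in this generality. We fix $d\ge 3$ and $\beta\in(0,1)$, and write $\Delta f(x)=\sum_{y\sim x}(f(x)-f(y))$ for the Laplacian of a graph.

\begin{assumption}
\label{ass}
The graphs $\Gn$, $n\ge1$, have vertex sets $\Vn$ of size $N_n\to\infty$, and:
\begin{enumerate}
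\item $\Gn$ is simple and connected, with degrees at most $d$.
\item The smallest non-zero eigenvalue of $\Delta/d$ on $\Gn$ is at least $\beta$.
\item Rooted at a uniformly chosen vertex, $\Gn$ converges in law, in the local topology, to a random rooted graph $(\GG,o)$.
\end{enumerate}
\end{assumption}

Condition (c) only serves to name the limit, since under (a) it always holds along subsequences. The Cayley graphs of $\mathrm{SL}_3(\mathbb Z/p\mathbb Z)$ with respect to the elementary matrices are a classical example. They converge to a Cayley graph of $\mathrm{SL}_3(\mathbb Z)$, and every vertex lies on a cycle of length four.

Let $Q=\Id-\Delta/(2d)$ be the transition matrix of the lazy random walk, and let $\Pi$ be the orthogonal projection of $\mathbb R^{\Vn}$ on the constants. The zero-average Gaussian free field $\Psi_n$ on $\Gn$ and the Gaussian free field $\varphi$ on $\GG$ are the centred Gaussian fields with covariance matrices
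\begin{equation}
\label{eqn:cov}
\frac12\sum_{j\ge0}(Q^j-\Pi)\qquad\text{and}\qquad \frac12\sum_{j\ge0}Q^j,
\end{equation}
respectively. On $d$-regular graphs these are the fields of \cite{AC20b,Cer21}. For a function $f$ on the vertices of a graph, we put $E^{\ge h}(f)=\{x:f(x)\ge h\}$, and we write $\cC_x^h(f)$ for the component of $x$ in this set, which is empty if $f(x)<h$. The two largest components of $E^{\ge h}(\Psi_n)$ are denoted by $\Cmax^{n,h}$ and $\Csec^{n,h}$. Finally, let
\begin{equation}
\eta(h)=P\big(\abs{\cC_o^h(\varphi)}=\infty\big),\qquad h_\star=\inf\{h\in\mathbb R:\eta(h)=0\},
\end{equation}
where $P$ includes the randomness of $(\GG,o)$.

Our first result identifies the largest component at every level.

\begin{theorem}
\label{thm:giant}
Under Assumption~\ref{ass}, the function $\eta$ is continuous on $\mathbb R$. For every $h\in\mathbb R$ there is $c>0$ such that, for all $\delta>0$,
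\begin{equation}
\lim_{n\to\infty}P\Big(\abs[\Big]{\frac{\abs{\Cmax^{n,h}}}{N_n}-\eta(h)}\le\delta\ \text{ and }\ \abs{\Csec^{n,h}}\le N_n^{1-c}\Big)=1.
\end{equation}
\end{theorem}

The second one locates the transition.

\begin{theorem}
\label{thm:positive}
There are $c_0,C_0\in(0,\infty)$, depending only on $d$ and $\beta$, such that under Assumption~\ref{ass} we have $\eta(c_0)\ge c_0$ and $c_0\le h_\star\le C_0$.
\end{theorem}

Hence a giant component exists if and only if $h<h_\star$, and there is none at $h=h_\star$. By symmetry, on every large bounded-degree expander both $\{\Psi_n>0\}$ and $\{\Psi_n<0\}$ typically contain a giant component. In particular, the discrete model never has the same critical level as the metric-graph model.

Our third result establishes sharpness in both phases on all transitive expanders.

\begin{theorem}
\label{thm:sharp}
Let Assumption~\ref{ass} hold and let all $\Gn$ be vertex-transitive. For every $h\ne h_\star$ there are $c,C\in(0,\infty)$ such that
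\begin{align}
\label{eqn:sub}
\lim_{n\to\infty}P\big(c\log N_n\le\abs{\Cmax^{n,h}}\le C\log N_n\big)&=1\qquad\text{if }h>h_\star,\\
\label{eqn:super}
\lim_{n\to\infty}P\big(c\log N_n\le\abs{\Csec^{n,h}}\le C\log N_n\big)&=1\qquad\text{if }h<h_\star.
\end{align}
\end{theorem}

When $\GG$ is the regular tree and $h<h_\star$, Theorem~\ref{thm:giant} gives the main theorem of \cite{Cer21}, with $N_n^{1-c}$ in place of $o(N_n)$. One should not expect logarithmic bounds without some homogeneity. Indeed, for Bernoulli percolation and any $\alpha<1$, there are regular expanders whose second largest component has at least $N_n^\alpha$ vertices in the supercritical phase \cite{KLS20}. Statement \eqref{eqn:super} is a finite and strongly correlated counterpart of the supercritical sharpness of Bernoulli percolation, proved on nonamenable transitive graphs in \cite{HH21} and on all infinite transitive graphs in \cite{DERST26}. We do not determine the critical window, see Remark~\ref{rem:final}.

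We now describe the proofs. As in \cite{Cer21} and \cite{DGRS23}, we split off an i.i.d.\ part from the field. Conditionally on the remainder, the level set is an inhomogeneous Bernoulli percolation. In \cite{Cer21}, this is used to merge, by sprinkling, mesoscopic components that are supplied by the branching process. Our proof of Theorem~\ref{thm:giant}, in Section~\ref{sec:unique}, needs neither mesoscopic components nor sprinkling. An argument of Aizenman--Kesten--Newman type \cite{AKN87} shows that two large components rarely come close, while expansion forces them to do so if they occupy much volume. For Bernoulli percolation, related arguments appear in \cite{ABS04} and \cite{Hut20a}. The outcome is the estimate
\[
P\big(s\le\abs{\cC_o^h(\varphi)}<\infty\big)\le Cs^{-c},
\]
which is uniform across the critical level. It takes over the role of the branching process in the rest of the paper.

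By this estimate, percolation can be certified at a finite scale. In Section~\ref{sec:positive} we use this to prove Theorem~\ref{thm:positive}, by comparing the discrete model slightly above zero with the bond model of \cite{Lup16} slightly below zero. The comparison is an enhancement argument in the spirit of \cite{AG91}. It fails where the field is large, but at a finite scale this only produces a small additive error.

The subcritical phase is treated in Sections~\ref{sec:superpoly} and~\ref{sec:exp}. We first improve the polynomial decay to a superpolynomial one with the OSSS inequality \cite{OSSS05}. This inequality was brought to sharpness questions in \cite{DRT19} and applied to strongly correlated Gaussian fields in \cite{Mui24}, and we use it with the ghost field of \cite{Hut20b}. To reach exponential decay, we extract well-separated pieces from a large component. The covariances between the pieces need not be summable, but they are small in operator norm, which is enough to decouple them.

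For the supercritical phase, we show in Section~\ref{sec:robust} that the giant component has a robust core. Transitivity and Gaussian concentration then imply that the giant avoids a given set with a probability exponentially small in the size of this set. It is therefore close to most points of any connected set of size $C\log N_n$, and a sprinkling in Section~\ref{sec:sprinkling} absorbs all components of that size. The idea of first showing that the giant is everywhere dense is familiar from Bernoulli percolation, see e.g.\ \cite{DK24}.

\section{Preliminaries}
\label{sec:prelim}

Assumption~\ref{ass} is in force throughout. We abbreviate $N=N_n$ and $\Psi=\Psi_n$. An event holds with high probability if its probability tends to one as $n\to\infty$. Constants $c,C,\dots$ are positive, may change from line to line, and depend only on $d$ and $\beta$ unless stated otherwise.

We write $B(A,r)$ for the set of vertices within distance $r$ of a set or a vertex $A$, and $\partial A=B(A,1)\setminus A$. We have $\abs{B(x,r)}\le d^{r+1}$, and a given vertex lies in at most $(ed)^k$ connected sets of size $k$.

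\subsection*{Expansion}
Put $\rho=1-\beta/2$. In the order $\preceq$ of symmetric matrices, on $\Gn$,
\begin{equation}
\label{eqn:gap}
0\preceq Q^j-\Pi\preceq\rho^j\,\Id,\qquad j\ge0.
\end{equation}
Consequently, for $A,A'\subset\Vn$ and $r\in\mathbb N$,
\begin{gather}
\label{eqn:mixing}
\dist(A,A')>r\quad\text{implies}\quad\abs A\abs{A'}\le\rho^{2r}N^2,\\
\label{eqn:growth}
\abs{B(A,r)}\ge\tfrac12\min\big(N,\rho^{-2r}\abs A\big).
\end{gather}
Indeed, \eqref{eqn:mixing} follows from $\langle\one_A,Q^r\one_{A'}\rangle=0$. For \eqref{eqn:growth}, the Cauchy--Schwarz inequality gives $\abs A^2\le\abs{B(A,r)}\norm{Q^r\one_A}_2^2\le\abs{B(A,r)}(\abs A^2/N+\rho^{2r}\abs A)$.

Passing to the limit in \eqref{eqn:gap}, we see that $Q^j(x,y)\le\rho^j$ on $\GG$, almost surely. Thus $\varphi$ is well defined and $\Var\varphi(x)\le1/\beta$.

\subsection*{A non-degenerate version of the field}
Let $\zeta$ be a centred Gaussian variable with variance $1/N$, independent of $\Psi$, and set
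\begin{equation}
\Phi=\Psi+\zeta,\qquad\omega^h=E^{\ge h}(\Phi),\qquad\cC_x^h=\cC_x^h(\Phi).
\end{equation}
Then $E^{\ge h}(\Psi)=\omega^{h+\zeta}$. The covariance matrix $\Sigma=\Pi+\frac12\sum_j(Q^j-\Pi)$ of $\Phi$ satisfies
\begin{equation}
\label{eqn:elliptic}
\tfrac12\Id\preceq\Sigma\preceq\beta^{-1}\Id .
\end{equation}
After enlarging the probability space, we can therefore write
\begin{equation}
\Phi=\psi+Z,
\end{equation}
where the $Z(x)$ are i.i.d.\ $\mathcal N(0,1/2)$ and $\psi$ is an independent centred Gaussian field. We use $P_\psi$ and $E_\psi$ for conditioning on $\psi$. Under $P_\psi$, the vertices belong to $\omega^h$ independently.

We need two consequences of the upper bound in \eqref{eqn:elliptic}. By the exponential Markov inequality, for $X\in\{\Phi,\psi\}$, $A\subset\Vn$ and $u\ge0$,
\begin{equation}
\label{eqn:chi}
P\Big(\sum_{x\in A}X(x)^2\ge u\Big)\le2^{\abs A}e^{-\beta u/4}.
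\end{equation}
Further, if two Borel sets $\mathcal A,\mathcal B\subset\mathbb R^{\Vn}$ are at Euclidean distance at least $u$, then
\begin{equation}
\label{eqn:conc}
P(\Phi\in\mathcal A)\,P(\Phi\in\mathcal B)\le e^{-\beta u^2/4}.
\end{equation}
For the standard Gaussian measure and $\beta=1$ this is the concentration inequality of \cite{Mau91}. The general case follows by applying $\Sigma^{-1/2}$.

\subsection*{Counting vertices in large components}
For $\omega\subset\Vn$, whose elements we call open, let $L_s(\omega)$ be the number of vertices in components of size at least $s$. Let $D_s(\omega)$ be the same count with one largest component $\Cmax(\omega)$ left out. Then
\begin{equation}
\label{eqn:LD}
L_s-\abs{\Cmax}\le D_s\le L_s-\abs{\Cmax}+s.
\end{equation}
Both $L_s$ and $\abs{\Cmax}$ are increasing in $\omega$. Changing the state of a vertex $x$ can affect the property of lying in a component of size at least $s$ only for $x$ and for the vertices of those components of $\omega\setminus\{x\}$ that are adjacent to $x$ and smaller than $s$. Hence,
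\begin{equation}
\label{eqn:flip}
\text{a change at one vertex affects this property for at most $ds$ vertices.}
\end{equation}
We set $\theta_s(h)=P(\abs{\cC_o^h(\varphi)}\ge s)$, so that $\theta_s(h)\downarrow\eta(h)$ as $s\to\infty$.

\begin{lemma}
\label{lem:local}
For fixed $s$ and $h$, both $L_s(\omega^h)/N$ and $L_s(E^{\ge h}(\Psi))/N$ converge to $\theta_s(h)$ in $L^2$.
\end{lemma}

\begin{proof}
Whether $x$ is counted by $L_s$ depends only on the field in $B(x,s)$. By \eqref{eqn:gap}, for every $r\ge1$ the covariances of $\Psi$ and $\Phi$ differ entrywise from $\frac12\sum_{j<r}Q^j$ by at most $r/N+\rho^r/\beta$. For $\varphi$, the difference is at most $\rho^r/\beta$. The truncated sum is determined by the local structure of the graph and vanishes at distances at least $r$.

Let $x,x'$ be independent uniform vertices. Their distance tends to infinity in probability. Hence the balls $B(x,s)$ and $B(x',s)$, together with the field on them, converge in law to two independent copies of $B(o,s)$ with the field $\varphi$. Since the variables $\varphi(y)$ have no atoms, the first two moments of $L_s/N$ converge to $\theta_s(h)$ and $\theta_s(h)^2$.
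\end{proof}

\section{Uniqueness without sprinkling / Proof of Theorem~\ref{thm:giant}}
\label{sec:unique}

The aim of this section is the following estimate.

\begin{proposition}
\label{pro:D}
For every $\bar h<\infty$ there are $c,C$, depending on $d$, $\beta$ and $\bar h$, such that $E[D_s(\omega^h)]\le CNs^{-c}$ for all $n,s\ge1$ and $\abs h\le\bar h$.
\end{proposition}

We start with two bounds that hold for every value of $\psi$. Let $\mathsf f$ be the density of $\mathcal N(0,1/2)$, and let $T_x$ be the event that $x$ is adjacent to two distinct components of $\omega^h\setminus\{x\}$ of size at least $s$.

\begin{lemma}
\label{lem:twoarm}
For all $\psi$, $h\in\mathbb R$, $x\in\Vn$ and $k,s\ge1$,
\begin{gather}
\label{eqn:deriv}
0\le-\frac{\D}{\D h}P_\psi\big(\abs{\cC_x^h}\ge k\big)\le\sqrt{2dk},\\
\label{eqn:twoarm}
\sum_{z\in\Vn}\mathsf f(h-\psi(z))\,P_\psi(T_z)\le CNs^{-1/2}.
\end{gather}
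\end{lemma}

\begin{proof}
Lowering $h$ amounts to raising all $Z(y)$. The middle term in \eqref{eqn:deriv} therefore equals $2E_\psi[\one_{\{\abs{\cC_x^h}\ge k\}}\sum_yZ(y)]$. A breadth-first search decides whether $\abs{\cC_x^h}\ge k$ after examining at most $dk$ vertices. Given its outcome, the unexamined $Z(y)$ are still centred, so they do not contribute. The sum of the examined ones is a stopped martingale with second moment at most $dk/2$. The Cauchy--Schwarz inequality gives \eqref{eqn:deriv}.

For \eqref{eqn:twoarm}, consider the following sum over the components $\cC$ of $\omega^h$:
\begin{equation}
H=\sum_{\cC}(\abs\cC-s)_+=\sum_{x\in\Vn}\sum_{k>s}\frac s{k(k-1)}\one_{\{\abs{\cC_x^h}\ge k\}}.
\end{equation}
By \eqref{eqn:deriv}, $-\frac\D{\D h}E_\psi[H]\le CN\sqrt s$. On the other hand, opening a vertex $z$ never decreases $H$, and on $T_z$ it increases $H$ by at least $s$. By Russo's formula, the same derivative is thus at least $s\sum_z\mathsf f(h-\psi(z))P_\psi(T_z)$.
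\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:D}]
In this proof, constants may depend on $\bar h$. We may assume $s\ge2$. For $r\ge1$, let $Y_r$ be the number of ordered pairs $(x,y)$ with $\dist(x,y)\le r$ such that the event
\[
U_{x,y}=\{x\text{ and }y\text{ lie in distinct components of $\omega^h$ of size at least }s\}
\]
occurs. We claim that
\begin{equation}
\label{eqn:DY}
D_s\le2Y_r+2\rho^rN.
\end{equation}
To see this, list the components of size at least $s$ in decreasing order of size, and put them alternately into two sets $A$ and $A'$. Both sets have at least $D_s/2$ vertices. At least $D_s/2-Y_r$ vertices of $A$ are at distance larger than $r$ from $A'$, and \eqref{eqn:mixing} yields \eqref{eqn:DY}.

To bound $E[Y_r]$, fix for each pair at distance at most $r$ a geodesic $\gamma=(z_0,\dots,z_l)$ from $x$ to $y$. On $U_{x,y}$, open the vertices $z_1,z_2,\dots$ successively, until $x$ and $y$ become connected. If this happens when $z_i$ is opened, then the preceding configuration belongs to $T_{z_i}$. Since $P_\psi$ is a product measure,
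\begin{equation}
\label{eqn:surgery}
P_\psi(U_{x,y})\le\sum_{i=1}^lP_\psi\big(T_{z_i}\mid z_0,\dots,z_{i-1}\in\omega^h\big)\le\prod_{z\in\gamma}P_\psi(z\in\omega^h)^{-1}\sum_{z\in\gamma}P_\psi(T_z).
\end{equation}

Call $\gamma$ tame if $\sum_{z\in\gamma}\psi(z)^2\le Kr$. By \eqref{eqn:chi}, we can fix $K=K(d,\beta)$ so that the expected number of pairs whose geodesic is not tame is at most $\rho^rN$. Both $P_\psi(z\in\omega^h)$ and $\mathsf f(h-\psi(z))$ are bounded below by $\exp\{-C(1+\psi(z)^2)\}$. For a tame geodesic, \eqref{eqn:surgery} therefore gives
\[
P_\psi(U_{x,y})\le e^{Cr}\sum_{z\in\gamma}\mathsf f(h-\psi(z))P_\psi(T_z).
\]
A vertex lies on at most $d^{2r+2}$ of the chosen geodesics. Summing over the pairs and using \eqref{eqn:twoarm}, we obtain
\[
E[Y_r]\le\rho^rN+e^{C_1r}Ns^{-1/2}.
\]
The proposition follows from \eqref{eqn:DY} with $r=\lceil(\log s)/(4C_1)\rceil$.
\end{proof}

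\begin{proof}[Proof of Theorem~\ref{thm:giant}]
For $s'>s$ we have $L_s-L_{s'}\le D_s+s'$. We take expectations, divide by $N$, and let first $n$ and then $s'$ tend to infinity. By Lemma~\ref{lem:local} and Proposition~\ref{pro:D},
\begin{equation}
\label{eqn:poly}
0\le\theta_s(h)-\eta(h)\le Cs^{-c},\qquad s\ge1,\ \abs h\le\bar h,
\end{equation}
with $c,C$ depending only on $d,\beta,\bar h$. By \eqref{eqn:deriv} and Lemma~\ref{lem:local}, each $\theta_s$ is Lipschitz. Hence $\eta$ is continuous.

We now fix $h$ and transfer Proposition~\ref{pro:D} to $\omega=E^{\ge h}(\Psi)$. Let $\varepsilon=N^{-1/4}$. If $\abs\zeta\le\varepsilon$, which fails with probability at most $2e^{-\sqrt N/2}$, then $\omega^{h+\varepsilon}\subset\omega\subset\omega^{h-\varepsilon}$. In this case, by \eqref{eqn:LD} and monotonicity,
\[
D_s(\omega)\le L_s(\omega^{h-\varepsilon})-L_s(\omega^{h+\varepsilon})+D_s(\omega^{h+\varepsilon})+s.
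\]
By \eqref{eqn:deriv}, the difference of the first two terms has expectation at most $2\varepsilon N\sqrt{2ds}$. Therefore, with constants depending on $h$,
\begin{equation}
\label{eqn:DPsi}
E[D_s(\omega)]\le CNs^{-c},\qquad1\le s\le N^{1/4}.
\end{equation}
Since $\abs{\Csec^{n,h}}\le\max(s,D_s(\omega))$, the bound on the second largest component follows from the Markov inequality with $s=\lfloor N^{1/4}\rfloor$. Finally, \eqref{eqn:LD}, \eqref{eqn:DPsi} and Lemma~\ref{lem:local} show that, for fixed $s$,
\[
\limsup_{n\to\infty}E\abs[\big]{N^{-1}\abs{\Cmax^{n,h}}-\theta_s(h)}\le Cs^{-c}.
\]
Letting $s\to\infty$ completes the proof.
\end{proof}

\section{Percolation at a positive level / Proof of Theorem~\ref{thm:positive}}
\label{sec:positive}

By \eqref{eqn:chi}, Lemma~\ref{lem:local} and a union bound over connected sets, we have $\theta_s(h)\le(2ed)^se^{-\beta h^2s/4}$ for $h>0$. Thus $h_\star\le C_0$.

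For the lower bound we work on $\GG$. As a local limit of finite graphs, it satisfies the mass-transport principle \cite{BS01}: for every non-negative Borel function $F$ of doubly rooted graphs,
\begin{equation}
\label{eqn:mtp}
E\sum_xF(\GG,o,x)=E\sum_xF(\GG,x,o).
\end{equation}
We fix $K\ge2$ and $s\ge2$, and set
\[
\varepsilon=\frac1{8dK},\qquad a_x=(\varphi(x)+\varepsilon)_+,\qquad e_K=2e^{-\beta(K-1)^2/2}.
\]
For $t\in[0,1]$, consider the site percolation in which, given $\GG$ and $\varphi$, the vertices are open independently with probabilities $p_t(a_x)$, where
\begin{equation}
p_t(a)=(1-t)\min(1,dKa)+t\one_{\{a\ge2\varepsilon\}}.
\end{equation}
Let $u(t)$ be the probability that the open component of $o$ has at least $s$ vertices. Observe that $u(1)=\theta_s(\varepsilon)$.

\begin{lemma}
\label{lem:start}
$u(0)\ge c\varepsilon-ds\,e_K$.
\end{lemma}

\begin{proof}
Given $\varphi$, open each edge $\{x,y\}$ independently with probability $1-\exp(-2a_xa_y/d)$. This is the bond model of \cite{Lup16} at level $-\varepsilon$. We first recall, following \cite{LW16}, why
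\begin{equation}
\label{eqn:lupu}
P(\text{the bond cluster of $o$ has at least $s$ vertices})\ge c\varepsilon.
\end{equation}
Fix $\GG$ and $\Lambda=B(o,r)$ with $r\ge s$. Replace $\varphi$ by the field $\varphi_\Lambda$ which vanishes outside $\Lambda$ and has density proportional to $\exp\{-\frac1{2d}\sum_{\{x,y\}}(f(x)-f(y))^2\}$, the sum being over edges. Given $b=\abs{\varphi_\Lambda+\varepsilon}$, the signs of $\varphi_\Lambda+\varepsilon$ form an Ising model with couplings $b_xb_y/d$ and plus boundary condition. Our open edges are the edges of its Edwards--Sokal coupling that join plus spins. The probability that they connect $o$ to $\Lambda^c$ is thus the expected spin at $o$, which is $P(\abs{\varphi_\Lambda(o)}<\varepsilon)\ge c\varepsilon$. The event in \eqref{eqn:lupu} is local, so \eqref{eqn:lupu} follows by letting $r\to\infty$.

Next, close all edges incident to a vertex $x$ with $a_x>K$. If the cluster of $o$ thereby drops below size $s$, then $o$ is such a vertex, or its new cluster is adjacent to one. Each such $x$ accounts for at most $ds$ vertices in this way. By \eqref{eqn:mtp}, the probability in \eqref{eqn:lupu} decreases by at most $ds\,P(a_o>K)\le ds\,e_K$.

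Finally, for $a,a'\in[0,K]$,
\[
1-e^{-2aa'/d}\le\min(1,aa')\le\min(1,Ka)\min(1,Ka').
\]
The remaining bond model is therefore dominated by the one in which each half-edge at $x$ is open independently with probability $\min(1,Ka_x)$, and an edge is open when both of its halves are. In the latter model, the vertices have an open half-edge independently, with probabilities at most $p_0(a_x)$. Every vertex in a cluster of size at least two has one. This proves the lemma.
\end{proof}

\begin{lemma}
\label{lem:interpolate}
$u'(t)\ge-ds\,e_K$ for all $t\in(0,1)$.
\end{lemma}

\begin{proof}
Let $\pi_x$ be the conditional probability, given $\GG$ and $\varphi$, that $x$ is pivotal for the event defining $u(t)$. It does not depend on $\varphi(x)$. By Russo's formula,
\[
u'(t)=E\sum_{x\in B(o,s)}(p_1-p_0)(a_x)\,\pi_x.
\]
Given $\GG$ and the field off $x$, the variable $\varphi(x)$ is Gaussian with variance $d/\deg(x)\ge1$. Its mean $m_x$ is the average of $\varphi$ over the neighbours of $x$.

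The function $p_1-p_0$ vanishes outside $(0,1/(dK))$. The Lebesgue integrals of its positive and negative parts are
\[
\int_{2\varepsilon}^{1/(dK)}(1-dKa)\,\D a=\frac9{32dK}\qquad\text{and}\qquad\int_0^{2\varepsilon}dKa\,\D a=\frac1{32dK}.
\]
If $\abs{m_x}\le K$, the logarithmic derivative of the conditional density of $\varphi(x)+\varepsilon$ is bounded by $2K$ on this interval. The density then varies there by a factor at most $e^{2/d}<9$, so the conditional expectation of $(p_1-p_0)(a_x)$ is non-negative. Hence,
\[
u'(t)\ge-E\sum_x\pi_x\one_{\{\abs{m_x}>K\}}\ge-ds\,P(\abs{m_o}>K)\ge-ds\,e_K.
\]
Here the second inequality follows from \eqref{eqn:mtp} and \eqref{eqn:flip}, and the third from $\Var(m_o\mid\GG)\le1/\beta$.
\end{proof}

The two lemmas and \eqref{eqn:poly}, with $\bar h=1$, give
\[
\eta\Big(\frac1{8dK}\Big)\ge\frac cK-2ds\,e_K-Cs^{-c}.
\]
Take $s=\lceil e^K\rceil$. If $K=K(d,\beta)$ is large, the right-hand side is at least $c/(2K)$. Since $\eta$ is non-increasing, this proves Theorem~\ref{thm:positive}. \qed

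\section{Superpolynomial decay on the limit graph}
\label{sec:superpoly}

From now on the graphs $\Gn$ are vertex-transitive. Then $\GG$ is a deterministic transitive graph and, for every $r$ and all large $n$, all balls of radius $r$ in $\Gn$ are isomorphic to $B(o,r)$. Constants may now also depend on $\GG$ and on the level $h$, but never on $n$ or $s$.

By Theorems~\ref{thm:giant} and~\ref{thm:positive}, we have $\eta(h_\star)=0$. Thus \eqref{eqn:poly} gives
\begin{equation}
\label{eqn:crit}
\theta_s(h_\star)\le Cs^{-c}.
\end{equation}
We improve this bound above $h_\star$.

\begin{proposition}
\label{pro:superpoly}
If $h>h_\star$, then $\lim_{s\to\infty}s^\alpha\theta_s(h)=0$ for every $\alpha<\infty$.
\end{proposition}

We first truncate the field. For $J\ge1$, write $\varphi=\varphi^J+\xi^J$ with independent centred Gaussian summands, where $\varphi^J$ has covariance
\begin{equation}
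\label{eqn:SigmaJ}
\Sigma_J=\frac12\sum_{j<2J}Q^j=\frac12\sum_{j<J}Q^j(\Id+Q)Q^j,
\end{equation}
and $\Var\xi^J(x)\le\rho^{2J}/\beta$. With the second sum running over edges,
\[
\Id+Q=\sum_x\Big(2-\frac{\deg(x)}d\Big)\one_x\one_x^{\mathsf T}+\frac1{2d}\sum_e\one_e\one_e^{\mathsf T}.
\]
We thus obtain a representation of the type used in \cite{DGRS23,Cer21},
\begin{equation}
\label{eqn:rep}
\varphi^J=\sum_iX_ik_i,\qquad k_i\ge0,\quad\abs{\operatorname{supp}k_i}\le2d^J,\quad\sum_ik_i\le CJ.
\end{equation}
Here the $X_i$ are i.i.d.\ standard Gaussian, and the functions $k_i$ are multiples of $Q^j\one_x$ and $Q^j\one_e$ with $j<J$. The last bound uses $Q\one=\one$.

Let $\theta_s^J(t)=P(\abs{\cC_o^t(\varphi^J)}\ge s)$. For $\varepsilon>0$ put $\delta_J=2\exp(-\beta\varepsilon^2\rho^{-2J}/2)$, which bounds $P(\abs{\xi^J(x)}>\varepsilon)$. Then
\begin{equation}
\label{eqn:sandwich}
\theta^J_s(t+\varepsilon)\le\theta_s(t)+ds\,\delta_J,\qquad\theta_s(t+\varepsilon)\le\theta_s^J(t)+ds\,\delta_J.
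\end{equation}
Both inequalities follow by conditioning on $\varphi^J$. For the first, it suffices that $\abs{\xi^J}\le\varepsilon$ on a connected set of $s$ vertices of $\cC_o^{t+\varepsilon}(\varphi^J)$ containing $o$. For the second, if $\abs{\cC_o^t(\varphi^J)}<s$, it suffices that $\abs{\xi^J}\le\varepsilon$ on the boundary of this component, or at $o$ if the component is empty.

We will use the two-function form of the OSSS inequality \cite{OSSS05}. Let $F,F'$ be $\{0,1\}$-valued functions of finitely many independent random variables. Suppose that an algorithm determines $F'$ by querying these variables one after another. Then
\begin{equation}
\label{eqn:osss}
\Cov(F,F')\le\sum_iP(\text{$i$ is queried})\Inf_i(F),
\end{equation}
where $\Inf_i(F)$ is the probability that $F$ changes when the $i$-th variable is resampled. The usual proof applies to variables with arbitrary laws. One replaces the queried variables by independent copies, in the order in which they were queried. After all replacements, $F$ has become independent of $F'$. Given the earlier answers, the replacement of variable $i$ changes $F$ with probability $\Inf_i(F)$.

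\begin{proof}[Proof of Proposition~\ref{pro:superpoly}]
Let $\varepsilon=(h-h_\star)/3$ and let $s$ be large. Choose the smallest $J$ with $\rho^{2J}\le(\log s)^{-3}$. Then $d^J\le(\log s)^C$ and $\delta_J\le e^{-(\log s)^2}$. Fix $t\ge h_\star+\varepsilon$, and consider the components of $E^{\ge t}(\varphi^J)\cap\Lambda$, where $\Lambda=B(o,s)$. Mark each vertex of $\Lambda$ independently with probability $1/s$. By \eqref{eqn:crit} and \eqref{eqn:sandwich}, the component of any given vertex contains a mark with probability at most
\begin{equation}
\label{eqn:ghost}
\theta^J_{\lceil\sqrt s\rceil}(t)+s^{-1/2}\le Cs^{-c}.
\end{equation}

Let $F$ indicate that the component of $o$ has at least $s$ vertices, and let $F'$ indicate that it contains a mark. Then $E[F]=\theta_s^J(t)$ and, for large $s$,
\begin{equation}
\label{eqn:covlower}
\Cov(F,F')\ge\theta_s^J(t)\big(1-e^{-1}-Cs^{-c}\big)\ge\tfrac12\theta_s^J(t).
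\end{equation}

To determine $F'$, we query all marks, which have no influence on $F$, and then explore the components of the marked vertices. To examine a vertex $y$, we query all $X_i$ with $k_i(y)>0$. A vertex is examined only if it is marked, or if the component of one of its neighbours contains a mark. By \eqref{eqn:rep} and \eqref{eqn:ghost},
\begin{equation}
\label{eqn:reveal}
P(X_i\text{ is queried})\le Cd^Js^{-c}.
\end{equation}

It remains to bound the influences. For $v\in\mathbb R^\Lambda$, let $W(v)$ be the expectation of $F$ when $\varphi^J$ is replaced by $\varphi^J+v$. Since $\Sigma_J\succeq\frac12\Id$, the function $W$ is smooth. Its partial derivatives are non-negative, and at $v=0$ they sum to $-\frac\D{\D t}\theta_s^J(t)$. As $k_i\ge0$, given the other variables we have $F=\one_{\{X_i\ge\tau\}}$ almost surely, for some $\tau\in[-\infty,\infty]$. If $\mathsf G$ is the standard Gaussian distribution function, then $\mathsf G(1-\mathsf G)\le C\mathsf G'$, and so
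\[
\Inf_i(F)=2E\big[\mathsf G(\tau)(1-\mathsf G(\tau))\big]\le CE[\mathsf G'(\tau)]=C\langle k_i,\nabla W(0)\rangle.
\]
By \eqref{eqn:rep}, it follows that $\sum_i\Inf_i(F)\le-CJ\frac\D{\D t}\theta_s^J(t)$.

Inserting this bound, \eqref{eqn:covlower} and \eqref{eqn:reveal} into \eqref{eqn:osss}, we find that $-\frac\D{\D t}\log\theta_s^J(t)\ge s^{c'}$ for all large $s$ and all $t\ge h_\star+\varepsilon$. We integrate up to $h_\star+2\varepsilon$ and apply \eqref{eqn:sandwich}, to obtain
\[
\theta_s(h)\le\exp(-\varepsilon s^{c'})+ds\,e^{-(\log s)^2}.\qedhere
\]
\end{proof}

\section{Exponential decay in the subcritical phase}
\label{sec:exp}

We return to the finite graphs. Proposition~\ref{pro:superpoly} will be used at a single scale $s$, which does not depend on $n$. No rate of local convergence is therefore needed.

\begin{proposition}
\label{pro:exp}
If $h>h_\star$, then there is $C<\infty$ such that, for all large $n$, all $x\in\Vn$ and all integers $1\le m\le N^{1/4}$,
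\begin{equation}
P\big(\abs{\cC_x^h}\ge Cm\big)\le2e^{-m}.
\end{equation}
\end{proposition}

\begin{proof}
Given $s$, let $J\ge1$ be the smallest integer with $\rho^{2J}/\beta\le1/s$, and put $M=sd^{2J+3}$. Note that $M$ grows polynomially in $s$. Define $\Sigma_J$ on $\Gn$ by \eqref{eqn:SigmaJ}, and let $\tilde\Phi$ be the centred Gaussian field with covariance $\tilde\Sigma=(1+2/s)\Sigma_J$. Its restrictions to sets at mutual distances at least $2J$ are independent.

Let $\varepsilon=(h-h_\star)/3$. If $s$ is large, and $n$ is large depending on $s$, then by \eqref{eqn:sandwich}
\[
\tilde\theta\coloneqq P\big(\abs{\cC_x^h(\tilde\Phi)}\ge s\big)=\theta_s^J\big(h(1+2/s)^{-1/2}\big)\le\theta_s(h-2\varepsilon)+2ds\,e^{-\varepsilon^2s/2}.
\]
By Proposition~\ref{pro:superpoly}, we can thus fix $s$ such that, for all large $n$,
\begin{equation}
\label{eqn:criterion}
e^{d+2}M\tilde\theta\le1.
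\end{equation}

We next compare $\Phi$ with $\tilde\Phi$. We have $\Sigma=\Sigma_J-(J-1)\Pi+\frac12\sum_{j\ge2J}(Q^j-\Pi)$ and $\Sigma_J\succeq\frac12\Id$. The restriction of $\Pi$ to a set $A$ has norm $\abs A/N$. By \eqref{eqn:gap}, the restrictions of these matrices to $A$ therefore satisfy
\[
(1-2J\abs A/N)\,\Sigma_J\preceq\Sigma\preceq\tilde\Sigma.
\]
By the upper bound, the ratio of the densities of $\Phi|_A$ and $\tilde\Phi|_A$ is at most $(\det\tilde\Sigma|_A/\det\Sigma|_A)^{1/2}$. The lower bound controls this ratio of determinants. For large $n$, $\abs A\le N^{1/3}$ and any Borel set $\mathcal A\subset\mathbb R^A$, we get
\begin{equation}
\label{eqn:density}
P(\Phi|_A\in\mathcal A)\le2e^{\abs A/s}P(\tilde\Phi|_A\in\mathcal A).
\end{equation}

We now extract separated pieces from $\cC_x^h$. Fix an ordering of $\Vn$. A \emph{search from $y$ avoiding $F$} is the breadth-first exploration of the component of $y$ in $\omega^h\setminus F$. It examines no vertex of $F$, and it stops successfully as soon as $s$ open vertices are found. Otherwise it fails, as it does if $y\in F$. Its \emph{record} consists of the set $A$ of examined vertices and of their states. We have $\abs A\le ds$, and thus $\abs{B(A,2J+1)}\le M$.

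Start with $F=\emptyset$ and with a list whose only entry is $x$. Go through the list in order, performing from each entry a search avoiding the current set $F$. After a successful search with examined set $A$, add $B(A,2J)$ to $F$ and append the vertices of $\partial B(A,2J)$ to the list. After a failed search, change nothing.

Suppose that the list is exhausted after $m'\ge1$ successes. Then $x\in F$, and every vertex of $\partial F$ has been the start of a failed search avoiding a subset of $F$. Every component of $\cC_x^h\setminus F$ contains such a vertex, and hence has fewer than $s$ vertices. Therefore $\abs{\cC_x^h}\le\abs F+s\abs{\partial F}\le sMm'$. It follows that on the event $\{\abs{\cC_x^h}\ge sMm\}$ there are at least $m$ successes.

The first $m$ successes occur among the first $mM$ entries of the list. Their positions can thus be chosen in at most $\binom{mM}m\le(eM)^m$ ways. Fix these positions. Then the starting point and the avoided set of the $i$-th successful search are determined by the records of the first $i-1$ successful searches. In any possible sequence of $m$ records, the examined sets are at mutual distances larger than $2J$ and have total size at most $dsm$. By \eqref{eqn:density} and independence, the probability that $\omega^h$ agrees with all these records is at most
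\[
2e^{dm}\prod_{i=1}^mP\big(E^{\ge h}(\tilde\Phi)\text{ agrees with the $i$-th record}\big).
\]
We sum over the last record, then over the previous one, and so on. Distinct records of a given search describe disjoint events. Each sum is thus the probability that a given search succeeds for $\tilde\Phi$, which is at most $\tilde\theta$. By \eqref{eqn:criterion}, we conclude that
\[
P\big(\abs{\cC_x^h}\ge sMm\big)\le2\big(e^{d+1}M\tilde\theta\big)^m\le2e^{-m}.\qedhere
\]
\end{proof}

\section{Robustness of the giant component}
\label{sec:robust}

We turn to the supercritical phase. Fix $h<h_\star$, and set
\[
\varepsilon=(h_\star-h)/5,\qquad h_i=h+(i+1)\varepsilon\quad(i=1,2,3),\qquad a=\eta(h_3)/8>0.
\]
Let $\Gamma$ be the union of the components of $\omega^{h_1}$ with at least $aN$ vertices. In this section we prove that $\Gamma$ is hard to avoid.

\begin{proposition}
\label{pro:avoid}
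There are $c,C$ such that $P(A\cap\Gamma=\emptyset)\le Ce^{-c\abs A}$ for all large $n$ and all $A\subset\Vn$.
\end{proposition}

We use the following form of sprinkling. Let $h-\varepsilon\le t\le t'-\varepsilon$ and $t'\le h_\star$. For every $K<\infty$ there is $q=q(K)>0$, not depending on $t$ and $t'$, such that:
\begin{equation}
\label{eqn:sprinkle}
\parbox{11.5cm}{Given $\psi$ and $\omega^{t'}$, the events $\{x\in\omega^t\}$, $x\in\Vn$, are independent, and those with $\abs{\psi(x)}\le K$ have probability at least $q$.}
\end{equation}
Indeed, the conditional probability is at least $P_\psi(t'-\varepsilon\le\Phi(x)<t')$.

The first step is the sprinkling argument of \cite{ABS04,Cer21}, made uniform over the removal of a small proportion of the vertices.

\begin{lemma}
\label{lem:robust}
There is $\gamma>0$ such that, with high probability, for every $U\subset\Vn$ with $\abs U\le\gamma N$ the set $\omega^{h_2}\setminus U$ has a component with at least $aN$ vertices.
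\end{lemma}

\begin{proof}
Fix $r$ with $\rho^r<a/2$, and let $A,A'$ be disjoint sets of size at least $aN$. By \eqref{eqn:mixing}, at least $aN/2$ vertices of $A$ are within distance $r$ of $A'$. A greedy selection thus gives at least $bN$ vertex-disjoint paths of length at most $r$ from $A$ to $A'$, where $b=a/(2d^{2r+1})$.

By \eqref{eqn:chi}, we can fix $K$ such that, with high probability, $\abs\psi>K$ on at most $bN/4$ vertices. Put $b'=bq(K)^{r+1}/2$, and fix $s$ with $2^{1/s}\le e^{b'/4}$. Then choose $\gamma\le\min(b/4,a/(ds))$ so small that there are at most $e^{b'N/4}$ sets $U$ of size at most $\gamma N$. By Lemma~\ref{lem:local}, $L_s(\omega^{h_3})\ge4aN$ with high probability. We condition on $\psi$ and $\omega^{h_3}$ having these two typical properties.

Let $\abs U\le\gamma N$. By \eqref{eqn:flip}, $L_s(\omega^{h_3}\setminus U)\ge3aN$. Suppose that all components of $\omega^{h_2}\setminus U$ have fewer than $aN$ vertices. Then the components of $\omega^{h_3}\setminus U$ of size at least $s$ can be divided into two sets $A,A'$, each with at least $aN$ vertices, that are not connected in $\omega^{h_2}\setminus U$.

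There are at most $2^{N/s}$ divisions to consider. For each of them, at least $bN/2$ of the above paths avoid both $U$ and $\{\abs\psi>K\}$. By \eqref{eqn:sprinkle}, the probability that none of these paths lies in $\omega^{h_2}$ is at most $e^{-b'N}$. A union bound over $U$ and over the divisions bounds the conditional probability of failure by $e^{-b'N/2}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:avoid}]
For $U\subset\Vn$, let $\Out(U)$ be the set of vertices of $\Gn$ that do not lie in a component of $\omega^{h_2}\setminus U$ of size at least $aN$. This set is increasing in $U$. On the event of Lemma~\ref{lem:robust}, choose $U_0$ uniformly among the maximisers of $\abs{\Out(U)}-\abs U/\gamma$, and define the core
\[
\mathcal K=\Vn\setminus\Out(U_0).
\]
Off this event, put $\mathcal K=\emptyset$. The maximum is non-negative, so $\abs{U_0}\le\gamma N$, and thus $\abs{\mathcal K}\ge aN$ on the event of the lemma. By maximality, for every $U\subset\Vn$,
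\begin{equation}
\label{eqn:core}
\abs{\mathcal K\cap\Out(U)}\le\abs{\Out(U\cup U_0)}-\abs{\Out(U_0)}\le\abs U/\gamma.
\end{equation}

The law of $\mathcal K$ is invariant under the automorphisms of $\Gn$. By transitivity, $E\abs{A\cap\mathcal K}\ge a\abs A/2$ for large $n$, and therefore $P(\abs{A\cap\mathcal K}\ge a\abs A/4)\ge a/4$. In view of \eqref{eqn:core}, the event
\[
\mathcal A=\big\{\text{every $U$ with $A\subset\Out(U)$ satisfies }\abs U\ge\gamma a\abs A/4\big\}
\]
has probability at least $a/4$.

We view $\mathcal A$ and $\mathcal B=\{A\cap\Gamma=\emptyset\}$ as sets of field configurations. Let $f\in\mathcal A$ and $f'\in\mathcal B$, and put $U=\{x:f(x)\ge h_2,\ f'(x)<h_1\}$. Then $E^{\ge h_2}(f)\setminus U\subset E^{\ge h_1}(f')$, so that $A\subset\Out(U)$ in the configuration $f$. Hence
\[
\norm{f-f'}_2^2\ge\varepsilon^2\abs U\ge\varepsilon^2\gamma a\abs A/4,
\]
and \eqref{eqn:conc} gives $P(\Phi\in\mathcal B)\le(4/a)\exp(-\beta\varepsilon^2\gamma a\abs A/16)$.
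\end{proof}

\section{Sprinkling / Proof of Theorem~\ref{thm:sharp}}
\label{sec:sprinkling}

\subsection*{The upper bound for $h>h_\star$}
Fix $h'\in(h_\star,h)$. With high probability, $E^{\ge h}(\Psi)\subset\omega^{h'}$. Proposition~\ref{pro:exp} with $m=\lceil2\log N\rceil$ and a union bound over $x$ give the upper bound in \eqref{eqn:sub}.

\subsection*{The upper bound for $h<h_\star$}
We keep the notation of Section~\ref{sec:robust}. Let $k=\lceil C_2\log N\rceil$, where $C_2\ge2$ will be chosen last. For $r\in\mathbb N$ and $K>0$, let $\mathcal E$ be the event that every connected set $S\subset\Vn$ of size $k$ has the following two properties:
\begin{enumerate}
\item At most $k/4$ vertices of $S$ are at distance larger than $r$ from $\Gamma$.
\item At most $k/4$ vertices of $S$ are within distance $2r$ of $\{\abs\psi>K\}$.
\end{enumerate}
This event is determined by $\psi$ and $\omega^{h_1}$.

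If (a) fails, there is $S'\subset S$ with $\abs{S'}\ge k/4$ and $B(S',r)\cap\Gamma=\emptyset$. By \eqref{eqn:growth} and Proposition~\ref{pro:avoid}, for large $n$ this has probability at most $C2^k\exp(-c\rho^{-2r}k/8)$. If (b) fails, then $B(S,2r)$ contains at least $k/(4d^{2r+1})$ vertices with $\abs\psi>K$. By \eqref{eqn:chi}, this has probability at most $2^{kd^{2r+1}}\exp(-\beta K^2k/(16d^{2r+1}))$. There are at most $N(ed)^k$ sets $S$. We can thus fix first $r$ and then $K$, independently of $C_2$, such that for large $n$
\begin{equation}
\label{eqn:E}
P(\mathcal E^c)\le Ne^{-k}\le1/N.
\end{equation}

Condition on $\psi$ and $\omega^{h_1}$ such that $\mathcal E$ holds. Join each vertex at distance $j\in\{1,\dots,r\}$ from $\Gamma$ to one neighbour at distance $j-1$. This partitions $B(\Gamma,r)$ into trees of depth at most $r$ with roots in $\Gamma$. These trees and the singletons outside $B(\Gamma,r)$ are called cells. A cell is good if it is one of the trees and $\abs\psi\le K$ on it. By (a) and (b), every connected set of size $k$ has at least $k/2$ vertices in good cells. It therefore meets at least $k/(2d^{r+1})$ good cells.

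Fix $x\in\Vn$ and $t\in[h-\varepsilon,h+\varepsilon]$. We explore $\cC_x^t$ by revealing $\omega^t$ one cell at a time. We first reveal the cell of $y=x$. Afterwards, as long as possible, we reveal the cell of an unrevealed vertex $y$ adjacent to the part of $\cC_x^t$ found so far. In the end, all cells meeting $\cC_x^t$ have been revealed.

Whenever the new cell is good, the path from $y$ to its root lies in $\omega^t$ with conditional probability at least $q^r$, by \eqref{eqn:sprinkle}. In this case $\cC_x^t$ meets $\Gamma\subset\omega^t$, and so $\abs{\cC_x^t}\ge aN$. Consequently, if $C_2$ is large enough,
\begin{equation}
\label{eqn:gapsize}
P\big(\mathcal E,\ k\le\abs{\cC_x^t}<aN\big)\le(1-q^r)^{k/(2d^{r+1})}\le N^{-5}.
\end{equation}

It remains to pass to the random level $h+\zeta$. Divide $[h-\varepsilon,h+\varepsilon]$ by at most $CN^3$ grid points into intervals of length at most $N^{-3}$. By \eqref{eqn:E} and \eqref{eqn:gapsize}, with high probability there is no grid point $t$ for which $\omega^t$ has a component with size in $[k,aN)$. By \eqref{eqn:elliptic}, $\Var(\Phi(x)-\Phi(y))\ge1$ for $x\ne y$. Thus, with high probability, no two values of $\Phi$ are within $N^{-3}$ of each other. In that case every $\omega^t$ with $\abs{t-h}\le\varepsilon$ coincides with the level set at a grid point.

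As $\abs\zeta\le\varepsilon$ with high probability, it follows that, with high probability, $E^{\ge h}(\Psi)=\omega^{h+\zeta}$ has no component with size in $[k,aN)$. By Theorem~\ref{thm:giant}, its second largest component is smaller than $aN$, and hence smaller than $k$. This is the upper bound in \eqref{eqn:super}.

\subsection*{The lower bounds}
Let $h\in\mathbb R$ and $k=\lfloor c_2\log N\rfloor$, with $c_2>0$ small. Since $d^{2k+1}\le N^{1/3}$, we can greedily choose $\lceil\sqrt N\rceil$ connected sets $S_i$ of size $k$ whose neighbourhoods $B(S_i,1)$ are disjoint. By \eqref{eqn:chi} and the Markov inequality, with high probability at least half of them satisfy $\sum_{x\in B(S_i,1)}\psi(x)^2\le Ck$, with $C=C(d,\beta)$. For these indices, the events
\[
\{\Phi\ge h+1\text{ on }S_i,\ \Phi<h-1\text{ on }\partial S_i\}
\]
are independent under $P_\psi$. If $c_2$ is small enough, each has probability at least $e^{-C'k}\ge N^{-1/4}$. With high probability, at least two of them occur and $\abs\zeta\le1$. Then $E^{\ge h}(\Psi)$ has two components of size exactly $k$. This gives both lower bounds and completes the proof of Theorem~\ref{thm:sharp}. \qed

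\begin{remark}
\label{rem:final}
We end with some comments on the hypotheses and on what is left open.

Proposition~\ref{pro:D} uses nothing about the field beyond \eqref{eqn:elliptic}. It therefore holds for every centred Gaussian field on a bounded-degree expander whose covariance matrix is bounded above and below by positive multiples of the identity, whether or not the correlations are positive.

Transitivity is used to turn averages over vertices into bounds at each vertex. This happens in \eqref{eqn:ghost}, in the definition of $\tilde\theta$, and in the lower bound on $E\abs{A\cap\mathcal K}$. The graphs of \cite{AC20b,Con21} need not be transitive, so the logarithmic bounds of those papers are not special cases of Theorem~\ref{thm:sharp}.

At $h=h_\star$ we prove only that there is no giant component. In analogy with the metric-graph model \cite{GP26a}, we expect that on transitive expanders the largest component has size of order $N_n^{2/3}$ in a window of width $N_n^{-1/3}$ around a level that converges to $h_\star$. The exponents produced in Section~\ref{sec:unique} depend on $d$ and $\beta$, and they do not suffice to show this.
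\end{remark}

\end{document}
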